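# Bijective topological recursion for hypermaps, constellations and non-orientable surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borot, Giacchetto and Merkens gave a bijective form of topological recursion for oriented stuffed maps, whose spectral curve has two sheets. We extend both of their main theorems to stuffed hypermaps, orientable or not, and to oriented stuffed constellations. The spectral curve may now have any number of sheets, and we show that the generating series of skins is an explicit trace over all of them. We prove that all generating series are rational on the spectral curve, including on non-orientable surfaces. In the oriented case we show that the Bouchard–Eynard residue counts exactly the surfaces from which a pair of pants is excised. No convergence is assumed.

## 1. Introduction

### Previous results

Borot, Giacchetto and Merkens [BGM] iterate Tutte's edge deletion until the topology changes. The deleted pieces form an annulus, called the *skin*. Their Theorem A is the resulting excision formula for oriented stuffed maps, that is, maps whose faces have arbitrary topology. Their Theorem B identifies the series of skins with the kernel of topological recursion on a curve of degree two. To my knowledge, this is the most general bijective topological recursion known for maps with internal faces.

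In higher degree, topological recursion is known by non-bijective methods:

- for oriented hypermaps, that is, the two-matrix model, which contains the Ising model [EO, CEO, DOPS];
- for oriented constellations with internal faces [BCCG, BDKS].

Bijective methods give their disc and annulus series [AB, BCCG]. Stuffed maps satisfy the blobbed recursion [Bor, BS].

For non-orientable surfaces, [CDO] proves refined topological recursion and rational parametrisations for models of degree two, including maps and bipartite maps. Its authors remark that their method also gives analytic continuation for single Hurwitz numbers of higher degree, and that refined topological recursion is not yet defined there. Loop equations for the β-deformed two-matrix model are studied in [BEMP], and non-orientable metric ribbon graphs in [CGGO].

### New results

We treat stuffed $m$-constellations with black faces of degree at most $d=mD$, with independent weights for all face types and vertex colours. For $m=1$ these are stuffed hypermaps, and we then also allow non-orientable surfaces.

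- **Theorem A** is a bijective excision formula. Its only excised pieces are pairs of pants and two-holed projective planes, for every $d$.
- **Theorem B** expresses the skin series as a trace over the $d$ sheets of the spectral curve. When all faces are discs, the formula involves only the curve.
- **Theorem C** gives a rational parametrisation, with explicit denominators, in every topology. It covers non-orientable hypermaps with both degree sequences controlled.
- **Theorem D** identifies the oriented excision term with the Bouchard–Eynard residue [BE]. This gives blobbed topological recursion for stuffed hypermaps and constellations.

The main theorems of [BGM] correspond to the oriented case with $m=1$ and all black faces digons. For disc faces, the recursion implied by Theorem D is known [CEO, BCCG, BDKS]. What is new there is its enumerative meaning and the stuffed case in higher degree.

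Skinning and the treatment of stuffed faces follow [BGM]. Mixed boundaries are classical in two-matrix loop equations [EO, DOPS], and related catalytic operators appear in [CD]. The product formula in Section 7 is modelled on [CEO]. Theorem A is proved bijectively, and the other theorems are deduced algebraically from the same decomposition.

## 2. The objects

Fix $m,D\ge1$ with $d=mD\ge2$. In the *oriented* setting put $\epsilon=0$. In the *unoriented* setting put $\epsilon=1$ and assume $m=1$. Let $\alpha=1+\epsilon$, and let $\bar r\in\{0,\dots,m-1\}$ be the residue of $r$ modulo $m$.

A *circle of length* $k\ge1$ is a cycle of $mk$ sides, all white or all black. In the oriented setting it is directed, and its corners carry colours in $\mathbb Z/m$ that decrease by one along each side. A *rooting* is a corner of colour $0$, together with a direction if $\epsilon=1$. There are $\alpha k$ rootings.

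A *mixed circle of type* $(p,r)$, where $p\ge0$ and $0\le r<d$, consists of two directed paths with a common source and a common sink of colour $0$. One path has $r$ black sides and the other has $mp+\bar r$ white sides. Type $(p,0)$ is a rooted white circle.

We glue three kinds of pieces:

- *black faces*: discs bounded by a black circle of length $k\le D$, with weight $s_k$;
- *white faces*: compact connected surfaces bounded by one or more white circles, with a weight $t_\tau$ for each isomorphism type $\tau$;
- *collars*: annuli with one boundary circle subdivided into sides.

In the oriented setting all pieces are oriented. White sides follow the boundary orientation and black sides oppose it.

A *constellation* is a connected surface glued from these pieces, with $n\ge1$ labelled boundaries. A boundary is either *ordinary*, meaning a collar with a rooted white circle, or *free*, meaning a rooted circle of a white face that is left unglued. Boundary 1 may also be a collar with a mixed circle. All sides outside free boundaries are glued in black–white pairs. Gluings respect directions and colours if $\epsilon=0$, and both identifications are allowed if $\epsilon=1$.

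The genus $g\in\frac12\mathbb N$ is defined by $\chi=2-2g-n$, and the *complexity* is $-\chi$. Vertices are the classes of corners outside free boundaries, and a vertex of colour $c$ has weight $q_c$. The weight of a constellation is the product of its vertex and face weights, divided by its number of automorphisms. Automorphisms fix the boundary labels and rootings, and are considered through their action on directed sides. A single vertex counts as a disc of type $(0,0)$ and weight $q_0$.

Take $q_c,s_k\in\mathbb C$ with $q_0\cdots q_{m-1}s_D\ne0$, allow finitely many types $\tau$, and put $\Lambda=\mathbb C[[t]]$. Nothing is lost: each $t$-coefficient involves finitely many types and is polynomial in $q$ and $s$. The degree-zero face boundaries of [BGM] can be absorbed into the $t_\tau$.

Write $x=x_1$ and $\theta=x\partial_x$. The symbols $[f]_{>0}$, $[f]_{\le0}$, $[f]_0$ select powers of $x$. Let $I$ label the boundaries other than the first. Boundary $i$, of length $k$, receives the factor $x_i^{-k}$ if ordinary and $x_i^{k}$ if free.

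- $M_{g,I}(x)$ counts constellations whose first boundary is ordinary or free. It is symmetric in its $n$ variables.
- $H^r_{g,I}(x)$ counts those whose first boundary has type $(p,r)$ for some $p$, with the factor $x^{-p}$.

These series lie in $\mathcal L_n=\Lambda[[x_1^{-1},\dots,x_n^{-1}]][x_1,\dots,x_n]$. We have $H^0_{g,I}=q_0\mathbf 1_{\rm disc}+[M_{g,I}]_{<0}$. For discs write $Y=M_{0,\emptyset}$ and $K_r=H^r_{0,\emptyset}$.

A *trivial annulus* is a circle with two rootings. To count these we put
$$\widehat M_{0,\{i\}}=M_{0,\{i\}}+\alpha\sum_{k\ge1}k\frac{x^k}{x_i^k}=M_{0,\{i\}}+\frac{\alpha\,xx_i}{(x_i-x)^2},$$
and $\widehat M_{g,I}=M_{g,I}$ in all other cases.

Finally, let $\kappa_r=x^{-1}$ if $m\mid r$ and $\kappa_r=1$ otherwise. Let $\tilde s_{mk-1}=s_k$, and $\tilde s_r=0$ for all other $r$.

## 3. Excision

For a family $f=(f_{g,I})$ define
$$(\mathcal Jf)_{g,I}=\sum_{\substack{g'+g''=g\\ I'\sqcup I''=I}}\widehat M_{g',I'}\,f_{g'',I''}+f_{g-1,I\sqcup\{*\}}\big|_{x_*=x}+\epsilon(1-\theta)f_{g-\frac12,I}.$$

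**Lemma 1 (Tutte's step).** For $1\le r<d$,
$$H^0_{g,I}=q_0\mathbf 1_{\rm disc}+\frac1x\sum_{j=0}^{d-1}\tilde s_jH^j_{g,I},\qquad H^r_{g,I}=\Big[\kappa_r\big(q_rH^{r-1}_{g,I}+(\mathcal JH^{r-1})_{g,I}\big)\Big]_{\le0}.\tag{1}$$

*Proof.* Let boundary 1 have type $(p,r)\ne(0,0)$. If $r=0$, its first white side is glued to a black face, say of length $k$. Merging that face into the collar gives type $(p-1,mk-1)$. This is reversible and proves the first equation.

Let $r\ge1$ and write $\kappa_r=x^{-\nu}$. The first black side $b$ starts at the source, which has colour $r$. It is glued to a white side $a$. Erase this pair. There are three cases.

(a) *The side $a$ lies on another circle $\gamma$, of length $k$.* Move the other $mk-1$ sides of $\gamma$, with their gluings, to the front of the white path. The type becomes $(p-\nu+k,r-1)$. Root $\gamma$ at the first corner of colour $0$ met from the start of $a$, in the direction of $b$. This rooting determines $a$ and its gluing. If $\gamma$ bounds a face, a copy of it remains there as a new free boundary. If $\gamma$ is an ordinary boundary, we remove it and record a trivial annulus.

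(b) *The side $a$ lies on boundary 1 and the gluing respects directions.* Colours force $a$ to be preceded by $mk$ white sides for some $k\ge0$. These close up into a new ordinary boundary, rooted at its first corner of colour $0$. If $k=0$ they close up into a vertex of colour $r$. The remaining sides form a circle of type $(p-\nu-k,r-1)$.

(c) *The side $a$ lies on boundary 1 and the gluing reverses directions.* Then $\epsilon=m=1$, and there are $p$ choices of $a$. The white sides preceding $a$ are reversed, and the type becomes $(p-1,r-1)$.

Given $(p,r)$, and given $k$ or the position of $a$, each operation can be reversed on any result of the stated type. It preserves vertices, faces and automorphisms.

In cases (a) and (b), the surface is recovered by attaching a pair of pants to the two new boundaries, a vertex being regarded as a disc. So the result is either connected of genus $g-1$, or has two components of total genus $g$. In case (c) one attaches a two-holed projective plane, so the result has genus $g-\frac12$.

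These are the terms of (1), since $x^{-1}(1-\theta)x^{-(p-1)}=px^{-p}$. The projection $[\,\cdot\,]_{\le0}$ expresses $p\ge0$. ∎

Outside the disc topology we have
$$(\mathcal JH^r)_{g,I}=YH^r_{g,I}+K_r\widehat M_{g,I}+C^r_{g,I},$$
where
$$C^r_{g,I}=\sum^{\text{no disc}}\widehat M_{g',I'}H^r_{g'',I''}+H^r_{g-1,I\sqcup\{*\}}\big|_{x_*=x}+\epsilon(1-\theta)H^r_{g-\frac12,I}.\tag{2}$$
Every series in (2) has smaller complexity than $(g,I)$.

### Tubes

A *tube* is an annular constellation with two free boundaries on the same face. Let $o_{k,l}=o_{l,k}$ be the total weight of tubes with boundary lengths $k,l$. Define the linear map
$$\mathcal Ox^{-l}=\sum_k\frac{o_{k,l}}{\alpha l}\,x^k\qquad(l\ge1).$$

Consider a non-disc constellation whose first boundary is free. Call it *reducible* if it arises from one with an ordinary first boundary by replacing that collar with a tube. Only one circle of the tube's face leads to a non-disc component, so the decomposition is unique up to the $\alpha l$ rootings of that circle. Let $V_{g,I}(x)$ count the irreducible constellations, including trivial annuli. Then
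$$\widehat M_{g,I}=(1+\mathcal O)H^0_{g,I}+V_{g,I}.\tag{3}$$

The series $V_{g,I}$ is determined by the face weights and by series of smaller complexity. Indeed, remove the face carrying boundary 1, together with the disc components attached to it. If anything remains, the removed surface has at least two boundaries, and by irreducibility it is not an annulus. So its complexity is positive, and each remaining component has smaller complexity than $(g,I)$.

### Skins

Apply Tutte's step repeatedly to a non-disc constellation, as long as one of the following *moves* occurs.

1. A black face is merged into the collar.
2. The new white circle in (a) or (b) bounds a disc component or is a vertex. Continue with the other component.
3. The component of the new mixed circle is a disc, and the other component has an ordinary first boundary or is reducible. Continue with that other component, after removing its tube in the reducible case.

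When a tube is removed, we choose one of the $\alpha l$ rootings of the new boundary and give each choice the weight $1/(\alpha l)$.

A *skin* is a finite, possibly empty, sequence of moves between types other than $(0,0)$, together with the pieces removed. These pieces assemble into an annulus. The weight of a skin is the product of their weights and of the rooting weights. Put
$$S^\sigma_r(x)=\sum_{p}x^p\cdot\big(\text{total weight of skins from type }\sigma\text{ to type }(p,r)\big).$$
Every move uses a white side, and the number of white sides is bounded once $\sigma$ and the monomial in $t$ are fixed. Hence $S_r^\sigma\in\mathbb C[x][[t]]$.

Let $H_{g,I}[\sigma]$ count constellations whose first boundary has type $\sigma$. Let $A[\sigma,k]$ count annuli with first boundary of type $\sigma$ and an ordinary second boundary of length $k$.

**Theorem A (excision).** For $\sigma\ne(0,0)$ and every non-disc topology,
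$$H_{g,I}[\sigma]=\sum_{r=1}^{d-1}\big[\kappa_rS^\sigma_r\,C^{r-1}_{g,I}\big]_0+\sum_{k\ge1}\frac{A[\sigma,k]}{\alpha k}\,[x^k]V_{g,I},\tag{4}$$
$$A[\sigma,k]=\alpha k\sum_{r=1}^{d-1}\big[\kappa_rS^\sigma_r\,K_{r-1}\,x^k\big]_0.\tag{5}$$
The first sum in (4) counts the constellations from which skinning excises a pair of pants or a two-holed projective plane, leaving components of smaller complexity.

*Proof.* Each move erases a pair of sides, so the process stops. By Lemma 1 and (3), after each move the remainder is an arbitrary constellation of the same topology with the new boundary type. We therefore have a weight-preserving bijection between constellations, with their chosen rootings, and pairs consisting of a skin and a *core* on which no move applies. If all faces are discs, there are no choices and no automorphisms.

A core has $r\ge1$. Apply Tutte's step to it once more. There are two possibilities.

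- No disc or vertex is produced. These cores are counted by $[\kappa_rC^{r-1}_{g,I}]_{\le0}$. The skin and the piece removed by this last step form a pair of pants in cases (a) and (b), and a two-holed projective plane in case (c).
- The mixed component is a disc and the other component is irreducible. These cores are counted by $[\kappa_rK_{r-1}V_{g,I}]_{\le0}$.

Gluing a skin to a core is multiplication by $S_r^\sigma$ followed by $[\,\cdot\,]_0$. For annuli with an ordinary second boundary, $C$ vanishes and only trivial annuli contribute to $V$. This gives (5). Using (5) to sum the second kind of core gives (4). ∎

For stuffed maps take $\epsilon=0$, $m=1$, $D=2$ and $(s_1,s_2)=(0,1)$. On ordinary boundaries, $H^0_{g,I}=x_1\cdots x_nW^*_{g,n}$ in the notation of [BGM], and (4)–(5) become their excision formulae.

We also need the transfer operator of the moves. Let $\mathcal H$ be the space of tuples $h=(h_0,\dots,h_{d-1})$ in $\Lambda[[x^{-1}]]$ with $[h_0]_0=0$. Define
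$$(\mathcal Th)_0=\frac1x\sum_j\tilde s_jh_j,\qquad(\mathcal Th)_r=\Big[\kappa_r\big((Y+q_r)h_{r-1}+K_{r-1}(1+\mathcal O)h_0\big)\Big]_{\le0}.$$
For $c\in\mathcal H$, the tuple $h=\sum_{a\ge0}\mathcal T^ac$ satisfies
$$h=\mathcal Th+c,\qquad [x^{-\ell}]h_0=\sum_r\big[S_r^{(\ell,0)}c_r\big]_0.\tag{6}$$

## 4. The spectral curve

Put
$$G(y)=\prod_{c\in\mathbb Z/m}(y+q_c),\qquad Q(w)=\sum_{k=1}^Ds_kw^k,\qquad w=\frac{G(y)}x,$$
$$\pi_r=\kappa_r(y+q_r),\qquad \lambda_r=\sum_{j=r}^{d-1}\tilde s_j\,\pi_{r+1}\cdots\pi_j .$$
Any $m$ consecutive factors $\pi_i$ multiply to $w$. Grouping factors from the right shows that $\lambda_r\in\mathbb C[y,w]$ and that $(y+q_0)\lambda_0=xQ(w)$.

For any tuple $h$, put $u_h=\sum_{r=1}^{d-1}\kappa_r\lambda_rh_{r-1}$. We have $\pi_r\lambda_r=\lambda_{r-1}-\tilde s_{r-1}$ and $\kappa_r(Y+q_r)=\pi_r-\kappa_r(y-Y)$. Telescoping gives
$$\sum_{r=1}^{d-1}\lambda_r\big(h_r-\kappa_r(Y+q_r)h_{r-1}\big)=\sum_{j=0}^{d-1}\tilde s_jh_j-\lambda_0h_0+(y-Y)u_h.\tag{7}$$

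Define
$$U=x-\lambda_0-u_K,\qquad E=(y-Y)U.$$
As polynomials in $y$, they have degrees $d-1$ and $d$, and leading coefficient $\beta=-s_Dx^{1-D}$. The derivatives $U_y$ and $E_y$ are taken at fixed $x$.

By (1) for discs,
$$K_0=q_0+Y-\rho_0,\qquad K_r=\kappa_r(Y+q_r)K_{r-1}-\rho_r,$$
where each $\rho_r\in x\Lambda[x]$ vanishes at $t=0$. Applying (7) to $K$ gives
$$E=x\big(y-Q(w)\big)-(x-\lambda_0)\rho_0+\sum_{r\ge1}\lambda_r\rho_r=xF(x,y,w),$$
with $F\in\Lambda[x,y,w]$ and $F\equiv y-Q(w)$ modulo $t$.

Let $R=\mathbb C[z^{\pm1}][[t]]$. For disc faces the following parametrisation is known [AB, BCCG]. We prove it in the form we need.

**Lemma 2.** There are $\mathsf x=z+\sum_{k=0}^{d-1}a_kz^{-k}$, with $a_k\in\Lambda$ and $a_{d-1}$ invertible, and $\mathsf y,\mathsf w\in R$ such that
$$F(\mathsf x,\mathsf y,\mathsf w)=0,\qquad \mathsf x\mathsf w=G(\mathsf y),\qquad \mathsf w\equiv G(0)/z\pmod t.$$
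Moreover, $E_y(\mathsf x,\mathsf y)$ is $\mathsf x'$ times a unit of $R$.

*Proof.* At $t=0$ take $\mathsf y=Q(\mathsf w)$ and $\mathsf x=G(\mathsf y)/\mathsf w$. At each higher order, eliminating the correction to $\mathsf y$ leaves
$$\mathsf w\,\delta\mathsf x+z\mathsf x'\,\delta\mathsf w=\text{a known Laurent polynomial},$$
with $\mathsf w$ and $\mathsf x'$ taken at $t=0$. There $\mathsf w$ is a monomial, and $\mathsf x'$ is a polynomial of degree $d$ in $z^{-1}$ with constant term 1. So there is a unique solution with $\delta\mathsf x$ in the span of $1,\dots,z^{1-d}$.

We have $E_y=xF_y+G'F_w$. Differentiating the two equations in $z$ gives
$$E_y\,\mathsf w'=-(G'F_x+\mathsf wF_y)\,\mathsf x'.$$
Both $\mathsf w'$ and $G'F_x+\mathsf wF_y$ are nonzero monomials modulo $t$, hence units. ∎

Put $\xi=x^{-1/(d-1)}$ and work in the domain $\mathbb C((\xi))[[t]]$. Write $O(\xi^k)$ for an element of $\xi^k\Lambda[[\xi]]$. The equation $\mathsf x(z)=x$ has one root $\zeta_0=x+O(1)$, and $d-1$ roots $\zeta_1,\dots,\zeta_{d-1}$, each equal to $\xi$ times a unit of $\Lambda[[\xi]]$. Put
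$$\operatorname{Tr}f=\sum_{j=0}^{d-1}f(\zeta_j).$$
Inside a trace, functions of $x,y,w$ are evaluated at $\mathsf x,\mathsf y,\mathsf w$.

**Lemma 3.**

1. We have $\mathsf y(\zeta_0)=Y$. The $\mathsf y(\zeta_j)$ with $j\ge1$ are the roots of $U$, and the series $\xi^D\mathsf y(\zeta_j)\in\Lambda[[\xi]]$ have distinct nonzero values at $\xi=t=0$. In particular, $\mathsf y,\mathsf w\in\Lambda[z^{\pm1}]$.
2. For $h\in\mathcal H$ and $j\ge1$, we have $u_h/U_y=O(\xi)$ at $y=\mathsf y(\zeta_j)$.
3. For $f\in R$, we have $\operatorname{Tr}(f/E_y)\in\mathbb C[x][[t]]$.

*Proof.* Put $y=\eta\xi^{-D}$ and $\delta_r=\lfloor r/m\rfloor+D\bar r$. Then $\delta_0=0$, $\delta_{d-1}=d-1$, and the other $\delta_r$ lie strictly between these values. Also
$$\kappa_r=\xi^{D+\delta_{r-1}-\delta_r},\qquad \pi_r=\xi^{\delta_{r-1}-\delta_r}\big(\eta+O(\xi)\big).$$
Hence, as polynomials in $\eta$,
$$\lambda_r=\xi^{\delta_r+1-d}\big(s_D\eta^{d-1-r}+O(\xi)\big),\qquad \kappa_r\lambda_r=O(\xi^{D+1-d+\delta_{r-1}}).$$
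It follows that $\xi^{d-1}U=1-s_D\eta^{d-1}+O(\xi)$. By Hensel's lemma, this polynomial has $d-1$ roots in $\Lambda[[\xi]]$, with distinct nonzero values at $\xi=t=0$. At each root, $U_y$ is $\xi^{D+1-d}$ times a unit. Since $h_0=O(\xi)$ and $\delta_{r-1}\ge1$ for $r\ge2$, we get $u_h/U_y=O(\xi)$ there.

Each $\mathsf y(\zeta_j)$ is a root of $E$. Modulo $t$ we have $\mathsf y=Q(G(0)/z)$. So, modulo $t$, $\mathsf y(\zeta_0)$ vanishes at $\xi=0$, as does $Y$. The other $\mathsf y(\zeta_j)$ have order $\xi^{-D}$, and their leading terms are distinct because $\gcd(D,d-1)=1$. This matches the $\mathsf y(\zeta_j)$ with the roots as claimed.

The expansions of $\mathsf y$ and $\mathsf w$ at $z=\infty$ and $z=0$ therefore have pole orders bounded uniformly in $t$. So they are Laurent polynomials over $\Lambda$. This proves 1 and 2.

For a Laurent polynomial $f$, the residue theorem gives
$$\operatorname{Tr}\frac f{\mathsf x'}=-\big(\operatorname{Res}_{z=0}+\operatorname{Res}_{z=\infty}\big)\frac{f(z)\,\mathrm dz}{\mathsf x(z)-x}\in\Lambda[x].$$
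Statement 3 follows from Lemma 2 and $t$-adic continuity. ∎

## 5. Enumeration of skins

**Lemma 4.** Let $h\in\mathcal H$, $c_r\in\Lambda((x^{-1}))$ and $\rho_r\in x\Lambda[x]$, and put $e=h_0+\rho_0$. Suppose that
$$xh_0=\sum_j\tilde s_jh_j,\qquad h_r=\kappa_r\big((Y+q_r)h_{r-1}+K_{r-1}e\big)+c_r-\rho_r\quad(1\le r<d).$$
Define $P\in\Lambda[x,y,w]$ by $xP=(x-\lambda_0)\rho_0-\sum_{r\ge1}\lambda_r\rho_r$. Then
$$Ue+(y-Y)u_h=\sum_{r\ge1}\lambda_rc_r+xP,\tag{8}$$
and
$$\frac{\sum_{r\ge1}\lambda_rc_r+xP}{E_y}\bigg|_{y=\mathsf y(\zeta_j)}=\begin{cases}e,&j=0,\\ O(\xi),&j\ge1.\end{cases}\tag{9}$$

*Proof.* The left side of (7) equals $eu_K+\sum_{r\ge1}\lambda_r(c_r-\rho_r)$. Its right side equals $(x-\lambda_0)(e-\rho_0)+(y-Y)u_h$. This is (8).

At $y=Y$ we have $E_y=U$. At a root of $U$ we have $E_y=(y-Y)U_y$. So (9) follows from Lemma 3. ∎

**Theorem B (skin enumeration).** For each $\ell\ge1$ there is a unique $N_\ell\in z\,\mathbb C[z][[t]]$ such that $\alpha\,\theta N_\ell(\zeta_0)$ is the coefficient of $x_2^{-\ell}$ in $\widehat M_{0,\{2\}}$. For $1\le r<d$,
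$$S_r^{(\ell,0)}(x)=\sum_{\mathsf x(z)=x}\frac{\lambda_r\big(\mathsf y(z),\mathsf w(z)\big)}{E_y\big(x,\mathsf y(z)\big)}\,N_\ell(z).\tag{10}$$
If all white faces are discs, $N_\ell$ is the part of $\mathsf x(z)^\ell$ of positive degree in $z$.

*Proof.* **Step 1: construction of $N_\ell$.** Take the coefficient of $x_2^{-\ell}$ in (1) and (3) for annuli. Lemma 4 applies with $c=0$ and
$$h_0=\sum_kA_kx^{-k},\qquad e=(1+\mathcal O)h_0+\alpha\ell x^\ell,$$
where $A_k=A[(\ell,0),k]$.

By Lemma 2, $\varphi=P\mathsf x'/E_y$ lies in $R$. At $\zeta_1$ we have $\mathsf xP/E_y=O(\xi)$ by (9), and $\mathsf x'/\mathsf x=O(\xi^{-1})$. So $\varphi(\zeta_1)=O(1)$, and $\varphi$ has no negative powers of $z$. Put $N_\ell=\alpha^{-1}\int_0^z\varphi\,\mathrm dz$. The case $j=0$ of (9) gives $\alpha\,\theta N_\ell(\zeta_0)=e$. This determines $N_\ell$ up to a constant, which is fixed by $N_\ell(0)=0$.

Integrating,
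$$N_\ell(\zeta_0)=x^\ell+\text{const}-\sum_k\frac{A_k}{\alpha k}x^{-k}+\sum_{k,l}\frac{o_{l,k}A_k}{\alpha^2kl}x^l.\tag{11}$$
If all faces are discs, the last sum is absent. Then $N_\ell-\mathsf x^\ell$ has no positive powers of $z$, which proves the last assertion.

**Step 2: a reproducing property.** For every $f=\sum_{l\ge1}f_lx^{-l}$,
$$\big[N_\ell(\zeta_0)\,(1+\mathcal O)f\big]_0=f_\ell.\tag{12}$$
Indeed, by (11) the other terms sum to $\sum_{k,l}(o_{l,k}-o_{k,l})A_kf_l/(\alpha^2kl)$, which is zero.

**Step 3: the trace.** Take any $c\in\mathcal H$ with $c_0=0$, and let $h$ be as in (6). Lemma 4 applies with $e=(1+\mathcal O)h_0$. Multiply (9) by $N_\ell(\zeta_j)$ and sum over $j$. Since $N_\ell(\zeta_j)=O(\xi)$ for $j\ge1$,
$$\sum_{r\ge1}c_r\operatorname{Tr}\frac{N_\ell\lambda_r}{E_y}+x\operatorname{Tr}\frac{N_\ell P}{E_y}=N_\ell(\zeta_0)\,e+O(\xi^2).$$
Take constant terms in $\xi$. The second trace contributes nothing, by Lemma 3(3). By (12) and (6),
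$$\sum_{r\ge1}\Big[c_r\operatorname{Tr}\frac{N_\ell\lambda_r}{E_y}\Big]_0=[x^{-\ell}]h_0=\sum_{r\ge1}\big[c_rS_r^{(\ell,0)}\big]_0 .$$
The $c_r\in\Lambda[[x^{-1}]]$ are arbitrary, and both kernels contain only non-negative powers of $x$. So the kernels are equal. ∎

Formula (10) suffices to run the recursion. Equation (4) gives $H^0_{g,I}$, then (3) gives $M_{g,I}$, and (1) gives $H^1_{g,I},\dots,H^{d-1}_{g,I}$ in turn.

For $d=2$ the two values of $E_y$ are opposite, so
$$S_1^{(\ell,0)}=s_D\,\frac{N_\ell(\zeta_0)-N_\ell(\zeta_1)}{U(x,Y)}.$$
For stuffed maps, $U(x,Y)=-2\mathcal D_xW^*_{0,1}$ in the notation of [BGM], and the numerator is the integral of the annulus form between the two sheets. This is the kernel of their Theorem B. For general $d$, this first divided difference in $y$ becomes a divided difference of order $d-1$.

**Example.** Take unoriented hypermaps made of triangles, with $q_0=s_3=1$ and white weight $t$. Modulo $t^2$,
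$$\mathsf x=z+(1+4t)z^{-2},\qquad \mathsf w=(1+2t)z^{-1}+tz^2,\qquad E_y=z\mathsf x'\,(1-3t-tz^{-3}).$$
For $\ell=3$, formula (10) gives $S_1=(1+3t)x+tx^4$ and $S_2=(1+3t)x^2$. Also $K_0=1+(1+O(t))x^{-3}+\cdots$ and $K_1=(1+t)x^{-1}+\cdots$. By (4), Möbius strips with boundary length 3 have total weight
$$(1+3t)+4t+2(1+3t)(1+t)=3+15t+O(t^2).$$
This agrees with a direct Wick count. With one internal white triangle, the vertex polynomial is $3q^4+15q^3+42q^2+36q$, and Möbius strips correspond to $q^3$.

## 6. Rationality

Substitute $x_i=\mathsf x(z_i)$. This identifies $\mathcal L_n$ with the same ring in the variables $z_i$. Put
$$\Pi=\prod_i\mathsf x(z_i)\,\mathsf x'(z_i)\,E_y\big(\mathsf x(z_i),\mathsf y(z_i)\big)\ \prod_{i<j}\frac{\mathsf x(z_i)-\mathsf x(z_j)}{z_i-z_j}.$$
Call $f\in\mathcal L_n$ *rational* if $\Pi^kf\in\Lambda[z_1^{\pm1},\dots,z_n^{\pm1}]$ for some $k$.

**Theorem C.** In both the oriented and the unoriented setting, every $M_{g,I}$ and every $H^r_{g,I}$ is rational.

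*Proof.* Rationality is preserved by sums, products, division by $x_i$, differentiation, divided differences in $x_i,x_j$, and identification of two variables.

It is also preserved by extracting a coefficient in $x$. Expansion at $z_1=\infty$ can only introduce the leading coefficient of $E_y$ as a new denominator. But a Laurent polynomial over $\operatorname{Frac}\Lambda$ that lies in $\mathcal L_{n-1}$ has coefficients in $\Lambda$.

For $f$ with no positive powers of $x$ and independent of $x_i$, summing a geometric series gives
$$\Big[\frac{xx_i}{(x_i-x)^2}f(x)\Big]_{\le0}=xx_i\,\partial_{x_i}\frac{f(x)-f(x_i)}{x-x_i}.\tag{13}$$
This handles the trivial annuli in (1). In every other term, the projection removes only finitely many powers of $x$. So all operations in (1) preserve rationality.

We induct on complexity. It suffices to treat $M_{g,I}$, since the $H^r_{g,I}$ then follow from (1). For discs, $Y=\mathsf y(z_1)$.

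Otherwise apply Lemma 4, with coefficients in $\mathcal L_{n-1}$, to $h=(H^r_{g,I})_r$, $e=M_{g,I}$ and
$$c_r=\Big[\kappa_r\big(C^{r-1}_{g,I}+K_{r-1}(\widehat M_{g,I}-M_{g,I})\big)\Big]_{\le0}.$$
The $c_r$ are rational by induction. By (9),
$$E_yM_{g,I}=\sum_{r\ge1}\lambda_rc_r+\mathsf xP,$$
and $P$ involves finitely many powers of $z_1$. So $\Pi^kM_{g,I}$ involves finitely many powers of $z_1$ for some $k$. It is symmetric, so the same holds for every $z_i$. Hence it is a Laurent polynomial. ∎

## 7. The excision term is the Bouchard–Eynard residue

Now let $\epsilon=0$, and assume that $G(Q(w))$ has simple roots. This holds for generic $q,s$, and always for maps.

Expand all rational functions in $t$. Poles and residues are understood coefficient by coefficient. Let $\mathfrak a$ be the set of zeros of $\mathsf x'$ at $t=0$, and put
$$\omega_{g,n}=\widehat M_{g,I}\prod_i\frac{\mathrm d\mathsf x(z_i)}{\mathsf x(z_i)}.$$
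Let $\mathfrak f(z)$ be the fibre of $\mathsf x$ through $z$, and let $\mathfrak f'(z)=\mathfrak f(z)\setminus\{z\}$. Near a fibre that is unramified at $t=0$, its points are series in $t$ with coefficients holomorphic in $z$.

For a finite set $Z$ of points, put
$$\Omega_{g,I}(Z)=\sum\prod_b\widehat M_{g_b}(Z_b,z_{I_b}),$$
where $\widehat M_{g_b}(Z_b,z_{I_b})$ is the genus $g_b$ series at the indicated points. The sum runs over set partitions $\{Z_b\}$ of $Z$, decompositions $I=\bigsqcup_bI_b$, and genera satisfying $g=\sum_b(g_b+|Z_b|-1)$. Disc factors are excluded. The complexities of the factors add up to $2g+|I|-|Z|$. So each factor has smaller complexity than $(g,I)$ when $|Z|\ge2$.

For a point $\zeta$ of a finite set $X$, put
$$\Gamma_{g,I}(\zeta,X)=\sum_{\emptyset\ne Z\subseteq X\setminus\{\zeta\}}\frac{\Omega_{g,I}(\{\zeta\}\cup Z)}{\prod_{\zeta'\in Z}\big(\mathsf y(\zeta')-\mathsf y(\zeta)\big)}.$$

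**Theorem D.** The forms $\omega_{0,2}-\frac{\mathrm dz_1\mathrm dz_2}{(z_1-z_2)^2}$ and $\omega_{g,n}$, for $2g-2+n>0$, have poles only at $z_i\in\mathfrak a\cup\{\infty\}$. For $2g-2+n>0$ and $\ell\ge1$,
$$\sum_{r=1}^{d-1}\big[\kappa_rS_r^{(\ell,0)}C^{r-1}_{g,I}\big]_0=-\sum_{a\in\mathfrak a}\operatorname*{Res}_{z=a}\,N_\ell(z)\,\Gamma_{g,I}\big(z,\mathfrak f(z)\big)\frac{\mathrm d\mathsf x(z)}{\mathsf x(z)}.\tag{14}$$

Since $N_\ell$ is a primitive of a coefficient of $\omega_{0,2}$, the right side is the Bouchard–Eynard residue for $\omega_{0,1}=\mathsf y\,\mathrm d\mathsf x/\mathsf x$. Substituting (14) into (4) gives a blobbed recursion with no mixed boundaries. Its blob is the second sum in (4).

*Proof.* **Step 1: two families with the same recursion.** Put $U_{0,\emptyset}=U$. For the other topologies put $U_{g,I}=-u_h$, where $h=(H^r_{g,I})_r$. Identity (8) is purely algebraic, so we may use it with
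$$e=\widehat M_{g,I},\quad c_r=\kappa_rC^{r-1}_{g,I},\quad \rho_0=[\widehat M_{g,I}]_{>0},\quad \rho_r=[\kappa_r(\mathcal JH^{r-1})_{g,I}]_{>0}.$$
It becomes
$$\big((y-\mathcal J)U\big)_{g,I}=-xP.\tag{15}$$
By (13) and Theorem C, $P$ is a polynomial in $x,y,w$ and the $(x-x_i)^{-1}$, with coefficients rational in $z_I$. After setting $w=G(y)/x$, it has degree less than $d$ in $y$.

Next put
$$\Psi_{g,I}(X)=\sum_{Z\subseteq X}(-1)^{|Z|}\,\Omega_{g,I}(Z)\prod_{\zeta\in X\setminus Z}\big(y-\mathsf y(\zeta)\big).$$
The point $z$ either lies outside $Z$, forms a block by itself, or lies in a larger block. Therefore
$$\Psi(\mathfrak f(z))=(y-\mathcal J)\,\Psi(\mathfrak f'(z)).\tag{16}$$

We prove the statement on poles by induction on complexity, together with
$$U_{g,I}=\beta\,\Psi_{g,I}(\mathfrak f'(z)).\tag{17}$$
For discs, (17) is Lemma 3(1).

**Step 2: the product formula.** By induction, the factors of smaller complexity are regular at distinct points of a generic fibre. So $\Psi_{g,I}$ is well defined. Subtract $\beta$ times (16) from (15), and use (17) in smaller complexity:
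$$-xP-\beta\Psi_{g,I}(\mathfrak f(z))=\big(y-\mathsf y(z)\big)\Big(U_{g,I}-\beta\Psi_{g,I}(\mathfrak f'(z))\Big).$$
The left side depends on $z$ only through $\mathsf x(z)$. It therefore vanishes at $y=\mathsf y(\zeta)$ for all $\zeta\in\mathfrak f(z)$, and these $d$ values are distinct. Its degree in $y$ is less than $d$, so both sides vanish. This proves (17).

Evaluating the two resulting identities at $y=\mathsf y(\zeta)$ and at $y=\mathsf y(z)$ gives
$$\widehat M_{g,I}(\zeta)=\frac{u_h}{U_y}\Big|_{y=\mathsf y(\zeta)}-\Gamma_{g,I}\big(\zeta,\mathfrak f'(z)\big)\qquad\big(\zeta\in\mathfrak f'(z)\big),\tag{18}$$
$$\widehat M_{g,I}(z)=\frac{\mathsf xP}{E_y}-\Gamma_{g,I}\big(z,\mathfrak f(z)\big).\tag{19}$$
In (18), the coefficients of $u_h$ and $U$ are evaluated at $z$.

**Step 3: location of the poles.** Fix generic $z_I$. The diagonal pole of $\omega_{0,2}$ comes only from the trivial annuli, and it is the stated one. By Theorem C and Lemma 2, three kinds of poles remain to be excluded.

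*The points of $\mathfrak f'(z_i)$.* Let $z$ approach $z_i$ in (18). The first term is regular by Theorem C, and the second is regular by induction.

*The point $0$.* Take $z=\zeta_0$ and $\zeta=\zeta_j$ in (18). The first term is $O(\xi)$ by Lemma 3(2). In the second term, every factor $\widehat M$ is $O(1)$ by induction, and every factor in a denominator is $\xi^{-D}$ times a unit. So $\widehat M_{g,I}$ vanishes at $0$, and $\omega_{g,n}$ is regular there.

*The zeros of $\mathsf x$.* By hypothesis this fibre is unramified. By induction, $\Omega_{g,I}(\{z\}\cup Z)$ is $\mathsf x^{1+|Z|}$ times a regular function when $Z\neq\emptyset$. Also
$$\frac{\mathsf x}{\mathsf y(\zeta)-\mathsf y(z)}=\frac{G(\mathsf y(\zeta))-G(\mathsf y(z))}{\mathsf y(\zeta)-\mathsf y(z)}\cdot\frac1{\mathsf w(\zeta)-\mathsf w(z)}$$
is regular, because $\mathsf w$ is injective modulo $t$. So (19) shows that $\widehat M_{g,I}/\mathsf x$ is regular.

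By symmetry the same holds in every variable, which completes the induction.

**Step 4: residues.** Let $2g-2+n>0$. The residue theorem, followed by (3), (11) and (12), gives
$$\sum_{a\in\mathfrak a}\operatorname*{Res}_{z=a}N_\ell\,M_{g,I}\frac{\mathrm d\mathsf x}{\mathsf x}=\big[N_\ell(\zeta_0)M_{g,I}\big]_0=H_{g,I}[(\ell,0)]-\sum_k\frac{A[(\ell,0),k]}k\,[x^k]V_{g,I}.$$
By Theorem A, the right side equals the left side of (14). Now substitute (19) in the residues. The form $P\,\mathrm d\mathsf x/E_y$ is regular on $\mathfrak a$ by Lemma 2, so only the term $-\Gamma_{g,I}$ contributes. This proves (14). ∎
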